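# Evenness of the response as the condition for self-trapping in nonlocal light-envelope propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal nonlinear Schrödinger equation (NNLSE) has its usual Lagrangian only when the response function is even. We prove that in passive media evenness is also the exact condition for self-trapping. If the response is passive and not even, the local power of every finite-energy envelope tends to zero in the mean over the propagation distance, in every dimension and at every power. In three or more dimensions every solution scatters. An arbitrarily small passive asymmetry therefore removes all the solitons of the Gaussian response. The proof replaces the missing Hamiltonian by a virial inequality whose weight is the reciprocal of the accumulated power.

## I. INTRODUCTION

Conservation laws underlie most of the theory of optical solitons. An envelope with a conserved negative Hamiltonian cannot spread out, and minima of the Hamiltonian at fixed power give stable solitons in nonlocal media [1,2]. Liang and Guo [3] developed a canonical formulation for the NNLSE and pointed out that the variational approach requires an even response. For a Gaussian response and a Gaussian trial function they found stable solitons when $\sigma^2>(D-2)/4$, where $\sigma$ is the degree of nonlocality and $D$ the dimension. They also noted that causality makes the response asymmetric for pulses. Their method gives no information on that case.

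With a non-even response the envelope exerts a net force on itself. In fibers this is the soliton self-frequency shift [4]. The force excludes stationary solitons, but it does not exclude accelerating ones. Akhmediev, Królikowski and Lowery [5] found quasi-stationary accelerating pulses that always radiate; see also the review [6]. Nonconservative variational approximations are available [7], and some other models have accelerating solitons without tails [8]. The rigorous long-distance theory for kernels without symmetry covers small inputs in $D\ge3$, which scatter [9]. To our knowledge, the fate of a large input has not been determined.

In this paper we determine it for passive responses, without a trial function and without any smallness assumption. The result turns the condition of Ref. [3], which concerns a method, into a condition for the existence of self-trapped light.

The model and the theorem are stated in Sec. II. Section III discusses the self-force, treats the even case, and shows that passivity is needed. Section IV proves a bound on momentum growth for the linear equation, which is applied to the NNLSE in Sec. V. Section VI compares the method with earlier ones, and Sec. VII concludes. One lemma is proved in the Appendix.

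## II. MODEL

The envelope $\varphi(\mathbf r,z)$, $\mathbf r\in\mathbb R^D$, obeys

$$i\varphi_z+\Delta_\perp\varphi+W\varphi=0,\qquad W=R*\rho,\qquad \rho=|\varphi|^2. \tag{1}$$

We write $\mathbf r=(x,\mathbf y)$, where $x$ is the retarded time for a pulse. For $D=1$, integrals and suprema over $\mathbf y$ are omitted. The response is real and satisfies

$$R=\alpha\delta+h,\qquad |h(\mathbf r)|\le Ce^{-c|\mathbf r|},\qquad \int R=1, \tag{2}$$

with $c>0$, and with $\alpha=0$ if $D\ge2$. The function $h$ need not be continuous or positive.

Let $\hat R(\mathbf k)=\int e^{-i\mathbf k\cdot\mathbf r}R\,d^D\mathbf r$. We call $R$ *passive* if

$$G(\mathbf k):=-k_x\,\mathrm{Im}\,\hat R(\mathbf k)\ge0\quad\text{for all }\mathbf k. \tag{3}$$

For a pulse, this says that the Raman gain transfers power in one spectral direction only. Even responses are passive, with $G=0$. The following responses are passive and not even.

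- The Debye response $h\propto e^{-\Gamma x}$ [10] and the oscillator response $h\propto e^{-\Gamma x}\sin\Omega x$ [11], both supported on $x>0$, with or without an instantaneous part $\alpha\delta$.
- Either of these functions $h(x)$ multiplied by a Gaussian in $\mathbf y$.
- The skewed Gaussian $(1-\varepsilon\partial_x)R_G$ for any $\varepsilon>0$, where $R_G$ is the Gaussian response of Ref. [3]. Here $G=\varepsilon k_x^2\hat R_G$.

We denote the $L^2(\mathbb R^D)$ norm by $\|\cdot\|$ and take inputs $\varphi_0\in H^1$. The nonlinearity is Lipschitz on bounded subsets of $H^1$. Hence there is a unique local solution, which continues while its $H^1$ norm is bounded and conserves the power $P=\|\varphi\|^2$ [12]. For $D\ge2$ it is global, since $\|\nabla(W\varphi)\|\le3\|R\|_\infty P\|\nabla\varphi\|$. For $D=1$, global existence follows from Sec. V A.

Self-trapping is measured by the local power

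$$m(z)=\sup_{\mathbf c}\int_{|\mathbf r-\mathbf c|<1}\rho\,d^D\mathbf r ,$$

which follows the envelope along any trajectory. By Eq. (2), $\|h*\rho\|_\infty\le Cm$.

**Theorem.** *Let $R$ satisfy (2) and (3).*

*(a) If $R$ is even, then $\inf_z m(z)>0$ for a nonempty open set of inputs in $H^1$.*

*(b) If $R$ is not even, then for every $\varphi_0\in H^1$*

$$\lim_{Z\to\infty}\frac1Z\int_0^Zm(z)\,dz=0 .$$

*If the mean delay $\int xR$ is nonzero, this average is $O\big((\ln\ln Z)^{-1/3}\big)$. For $D=1$, the average of the peak intensity $\|\rho\|_\infty$ also tends to zero.*

*(c) If $R$ is not even and $D\ge3$, then for every $\varphi_0\in H^1$ there are $\varphi_\pm\in H^1$ such that*

$$\lim_{z\to\pm\infty}\|\varphi(z)-e^{iz\Delta_\perp}\varphi_\pm\|_{H^1}=0 .$$

In Sec. IV and the Appendix, $C$ denotes absolute constants. Elsewhere it may depend on $D$, $R$ and $\|\varphi_0\|_{H^1}$.

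## III. DISCUSSION OF THE SELF-FORCE

Let $p=-i\partial_x$. Equation (1) gives the momentum balance [4]

$$\frac{d}{dz}\langle\varphi,p\varphi\rangle=F:=\int\rho W_x\,d^D\mathbf r=(2\pi)^{-D}\int G\,|\hat\rho|^2\,d^D\mathbf k . \tag{4}$$

The last equality is Plancherel's identity. For passive $R$ it extends to all $\varphi\in H^1$ by smoothing $\rho$ with a Gaussian and using monotone convergence.

For even $R$ the force vanishes, and $H=\|\nabla\varphi\|^2-\frac12\int\rho W$ is conserved. Since $\int R=1$, a wide input of large amplitude has $H<0$, so the open set $\{H<0\}$ is nonempty. On this set $\int\rho W\ge2|H|$ for all $z$.

On the other hand, $\int\rho\,(h*\rho)\le CPm$. For $D=1$ we also have $\int\rho^2\le Cm\|\varphi\|_{H^1}^2$, by Sobolev's inequality on unit intervals. In that case $\|\varphi\|_{H^1}$ is bounded, by conservation of $H$ and the Gagliardo–Nirenberg inequality. Hence $m$ is bounded below. This standard argument proves part (a).

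Passivity cannot be dropped from part (b), even for causal responses. Take $D=1$ and $R=\delta+\varepsilon h_1+\varepsilon' h_2$, where $h_1,h_2$ are two different Debye responses. We seek a real solution of

$$-u''+u=(R*u^2)u,\qquad u=Q+w,\quad Q=\sqrt2\,\mathrm{sech}\,x,\quad w\in H^2,\quad w\perp Q'.$$

At $\varepsilon=0$, the linearization in $(w,\varepsilon')$ about $(0,0)$ is $L_+w-\varepsilon'(h_2*Q^2)Q$. Here $L_+=-\partial_x^2+1-3Q^2$ has kernel spanned by $Q'$ [13]. The linearization is invertible because $\int Q'Q\,(h_2*Q^2)\ne0$, by Eq. (4). The implicit function theorem therefore gives a soliton $e^{iz}u$ for each small $\varepsilon\neq0$ and a suitable $\varepsilon'$. The response is causal and not even, and rescaling the amplitude normalizes it.

For a passive non-even response, Eq. (4) shows that a concentrated envelope gains momentum at a positive rate. We next show that linear growth of the momentum is impossible.

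## IV. MOMENTUM GROWTH FOR THE LINEAR EQUATION

In this section $W(\mathbf r,z)$ is an arbitrary real potential and

$$iv_z+\Delta_\perp v+Wv=0 . \tag{5}$$

For an interval $I=[z_0,z_1]$ define

$$\|f\|_*^2=\int\sup_{\mathbf y}|f|^2dx,\qquad \ell(I)=\int_I\big(1+\|W\|_*^2+\|W_x\|_*^2\big)dz ,$$

and assume $\ell(I)<\infty$. The one-dimensional Sobolev inequality gives

$$\|W\|_\infty^2\le\|W\|_*\|W_x\|_*,\qquad \|W_xv\|^2\le\|W_x\|_*^2\,\|v\|\,\|v_x\| .$$

Thus Eq. (5) has a unitary propagator, which preserves $\mathcal H=\{v:v,v_x\in L^2\}$. Put $U=U(z_1,z_0)$. Since $i[p,W]=W_x$,

$$U^*pU=p+A_I,\qquad A_I=\int_IU(z,z_0)^*\,W_x\,U(z,z_0)\,dz . \tag{6}$$

**Proposition.** *If $\ell=\ell(I)\ge16$, then $\|A_I\|\le C\ell/\ln\ln\ell$.*

### A. A virial inequality

For a solution $v$ in $\mathcal H$, set $\rho=|v|^2$ and

$$n=\int\rho\,d\mathbf y,\quad j=\mathrm{Im}\int\bar vv_x\,d\mathbf y,\quad E=\int|v_x|^2d\mathbf y,\quad g=\int\rho W_x\,d\mathbf y,\quad N=\int_{-\infty}^xn .$$

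Equation (5) gives

$$N_z=-2j,\qquad j_z=-\partial_x\big(2E-\tfrac12n_{xx}\big)+g .$$

Where $n>0$, write $v_x=n^{-1}(\frac12n_x+ij)v+v^\perp$, so that $v^\perp$ is orthogonal to $v$ in $L^2(d\mathbf y)$. Put $\theta=2\sqrt n\,\|v^\perp\|_{L^2(d\mathbf y)}$, and $\theta=0$ where $n=0$. Then

$$4(nE-j^2)=n_x^2+\theta^2,\qquad \int\Big|\rho_x-\frac{n_x}{n}\rho\Big|\,d\mathbf y\le\theta . \tag{7}$$

For a smooth function $a$, integration by parts now yields

$$\frac d{dz}\int a(N)j\,dx=\int\Big[a'(N)\big(n_x^2+\tfrac12\theta^2\big)+\tfrac12a''(N)n^2n_x+a(N)g\Big]dx . \tag{8}$$

To justify this in $\mathcal H$, mollify $v$ in space. The mollified function solves Eq. (5) with an error that tends to zero in $L^1(I;\mathcal H)$, and every term of Eq. (8) is continuous on $\mathcal H$.

**Lemma 1.** *Let $\epsilon>0$, $N_\epsilon=N+\epsilon$ and $\mathcal M(v)=\int j/N_\epsilon\,dx$. Then*

$$\frac{d\mathcal M}{dz}\le\tfrac34\|W\|_*^2 . \tag{9}$$

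*If $\|v\|=1$, then for every real $\eta$*

$$\big|\mathcal M(v)-\eta\ln(1+1/\epsilon)\big|\le\epsilon^{-1}\|(p-\eta)v\| . \tag{10}$$

*Proof.* Put $\kappa=n/N_\epsilon$, so that $n_x/N_\epsilon=\kappa_x+\kappa^2$. Take $a=1/N_\epsilon$ in Eq. (8). The terms containing $n_x$ combine to $-\int(\kappa_x+\kappa^2)\kappa_x\,dx=-\int\kappa_x^2\,dx$. Integrating the force term by parts gives

$$\frac{d\mathcal M}{dz}=-\int\Big(\kappa_x^2+\frac{\theta^2}{2N_\epsilon^2}\Big)dx-\int W\,\partial_x\Big(\frac{\rho}{N_\epsilon}\Big)d^D\mathbf r .$$

We have

$$\partial_x\Big(\frac\rho{N_\epsilon}\Big)=\frac\rho n\,\kappa_x+\frac1{N_\epsilon}\Big(\rho_x-\frac{n_x}n\rho\Big).$$

By Eq. (7), the $L^1(d\mathbf y)$ norm of this function is at most $|\kappa_x|+\theta/N_\epsilon$. Completing the two squares gives Eq. (9), with $\frac34=\frac14+\frac12$.

For Eq. (10), use $j=\eta n+\mathrm{Re}\int\bar v(p-\eta)v\,d\mathbf y$ and $\int\kappa\,dx=\ln(1+1/\epsilon)$. ∎

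Lemma 1 says that a packet which stays narrow in momentum can only be accelerated slowly, because $\ln(1+1/\epsilon)$ can be made large. A general solution does not stay narrow. We shall therefore extract a narrow packet from a state of nearly maximal momentum gain.

### B. Proof of the Proposition

We need the following estimates, which are proved in the Appendix.

**Lemma 2.** *If $\tau=\ell(I)\ge1$, then $A_I$ extends to a bounded self-adjoint operator, and for real $r$*

$$\|A_I\|\le C_0\tau,\qquad \big\|[A_I,e^{irp}]\big\|\le C\tau\big(|r|\tau+|r|^{1/2}\big). \tag{11}$$

Let $\lambda(I)$ be the top of the spectrum of $A_I$. Let $\mu(\tau)$ be the supremum of $\lambda(I)/\tau$ over all potentials and intervals with $\ell(I)=\tau$. We claim that, for every integer $\beta\ge2$ and every $\tau'\ge1$,

$$\mu(\beta^5\tau')\le\max\big\{C_1/\ln\beta,\ \mu(\tau')-\beta^{-4}\big\}. \tag{12}$$

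Let $\ell(I)=\tau=\beta^5\tau'$. Divide $I$ into $\beta^5$ consecutive intervals $I_\nu$ with $\ell(I_\nu)=\tau'$, and let $U_\nu,A_\nu,\lambda_\nu$ belong to $I_\nu$. Put $\Lambda=\sum_\nu\lambda_\nu$. By Eq. (6), $A_I$ is a sum of unitary conjugates of the $A_\nu$, so

$$0\le\Lambda-A_I\le C\tau . \tag{13}$$

If $\Lambda-\lambda(I)\ge\beta^{-4}\tau$, then $\lambda(I)/\tau\le\mu(\tau')-\beta^{-4}$. We may therefore assume that some unit vector $u_0$ satisfies $\langle u_0,(\Lambda-A_I)u_0\rangle\le\beta^{-4}\tau$. It remains to prove $\Lambda\le C_1\tau/\ln\beta$.

*Step 1: the momentum of $u_0$ is shifted almost rigidly.* Put $u_{\nu+1}=U_\nu u_\nu$. Then

$$\sum_\nu\langle u_\nu,(\lambda_\nu-A_\nu)u_\nu\rangle\le\beta^{-4}\tau .$$

Since $0\le\lambda_\nu-A_\nu\le C\tau'$, the Cauchy–Schwarz inequality gives

$$\sum_\nu\|(\lambda_\nu-A_\nu)u_\nu\|\le C\tau\beta^{-2}. \tag{14}$$

For bounded self-adjoint $B$ we have

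$$e^{ir(p+B)}-e^{irp}=i\int_0^re^{i(r-s)(p+B)}Be^{isp}\,ds . \tag{15}$$

Take $B=A_\nu-\lambda_\nu$, and commute $B$ past $e^{isp}$ with Eq. (11). In view of Eq. (6), this gives

$$\|e^{ir(p-\lambda_\nu)}u_{\nu+1}-U_\nu e^{irp}u_\nu\|\le|r|\,\|(\lambda_\nu-A_\nu)u_\nu\|+C|r|\tau'\big(|r|\tau'+|r|^{1/2}\big).$$

Define $\mathcal D(r)=e^{ir(p-\Lambda)}Uu_0-Ue^{irp}u_0$. Telescoping over $\nu$ and using Eq. (14), we obtain

$$\|\mathcal D(r)\|\le C|r|\tau\big(\beta^{-2}+|r|\tau'+|r|^{1/2}\big).$$

With $K=\tau/\beta=\beta^4\tau'$, it follows that

$$\|\mathcal D(s/K)\|\le C(1+s^2)/\beta . \tag{16}$$

*Step 2: selection of a narrow packet.* Fix a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi^2=1$, and put $\Psi_\xi=K^{-1/2}\psi((p-\xi)/K)$. Then $\int\|\Psi_\xi u_0\|^2d\xi=1$. Plancherel's identity in $\xi$ and Eq. (16) give

$$\int\|\Psi_{\xi+\Lambda}Uu_0-U\Psi_\xi u_0\|^2d\xi=\frac1{2\pi}\int|\hat\psi(s)|^2\,\|\mathcal D(s/K)\|^2ds\le C\beta^{-2}.$$

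Hence there is a $\xi$ with $\Psi_\xi u_0\ne0$ at which the left integrand is at most $C\beta^{-2}\|\Psi_\xi u_0\|^2$. Set

$$v_0=\frac{\Psi_\xi u_0}{\|\Psi_\xi u_0\|},\qquad v_1=Uv_0,\qquad w=\frac{\Psi_{\xi+\Lambda}Uu_0}{\|\Psi_\xi u_0\|},\qquad \eta=\xi+\Lambda .$$

Then

$$\|(p-\xi)v_0\|\le K,\qquad \|v_1-w\|\le C/\beta,\qquad \|(p-\eta)w\|\le CK . \tag{17}$$

*Step 3: the packet is still narrow at the end of $I$.* By Eq. (6),

$$(p-\eta)v_1=U\big[(p-\xi)v_0-(\Lambda-A_I)v_0\big]. \tag{18}$$

So $\|(p-\eta)v_1\|\le C\tau$. Writing $v_1=w+(v_1-w)$ and using Eq. (17), we get $|\langle v_1,(p-\eta)v_1\rangle|\le C\tau/\beta$.

Pairing Eq. (18) with $v_1$ now gives $\langle v_0,(\Lambda-A_I)v_0\rangle\le C\tau/\beta$. By Eq. (13), $\|(\Lambda-A_I)v_0\|\le C\tau\beta^{-1/2}$. Returning to Eq. (18), we find

$$\|(p-\eta)v_1\|\le C\tau\beta^{-1/2}.$$

*Step 4: the virial inequality.* Apply Lemma 1 with $\epsilon=\beta^{-1/2}$. Using Eq. (10) at both ends of $I$ and then Eq. (9),

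$$\Lambda\ln(1+\beta^{1/2})\le\mathcal M(v_1)-\mathcal M(v_0)+C\tau\le C\tau .$$

This proves Eq. (12).

Finally, start from $\mu\le C_0$ and iterate Eq. (12) $\lceil C_0\beta^4\rceil$ times. This gives $\mu(\tau)\le C_1/\ln\beta$ whenever $\ln\tau\ge5\lceil C_0\beta^4\rceil\ln\beta$. For large $\tau$ we may take $\beta=\lfloor(\ln\tau)^{1/5}\rfloor$, and for bounded $\tau$ Lemma 2 suffices. Thus $\mu(\tau)\le C/\ln\ln\tau$ for $\tau\geq16$. The reflection $x\to-x$ gives the same bound for $-A_I$. ∎

## V. APPLICATION TO NONLINEAR LIGHT-ENVELOPE PROPAGATION

### A. The mean self-force vanishes

This subsection does not use passivity. We regard $\varphi$ as a solution of Eq. (5) with $W=R*\rho$, and put $q=\int|\rho_x|\,d\mathbf y$.

By Eq. (2), $|R|$ is dominated, uniformly in $\mathbf y$, by a finite measure in $x$. Young's inequality and Nash's inequality therefore give

$$\|W_x\|_*\le C\|q\|_2,\qquad \|W\|_*\le C\|n\|_2\le C\|q\|_2^{1/3}. \tag{19}$$

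These quantities are locally bounded in $z$, because $q^2\le4nE$.

By Eq. (7), $q^2\le(|n_x|+\theta)^2\le3(n_x^2+\frac12\theta^2)$. Taking $a=N-P/2$ in Eq. (8) yields an interaction Morawetz inequality of the type in Ref. [14]:

$$\frac d{dz}\int\Big(N-\frac P2\Big)j\,dx\ge\tfrac13\|q\|_2^2-\tfrac P2\|W_x\|_*\|n\|_2\ge\tfrac14\|q\|_2^2-C .$$

The integral on the left is at most $C\|\varphi_x\|$ in absolute value. Integrate over $[0,Z]$ and use Eq. (19). With $\ell=\ell([0,Z])$, we obtain

$$\ell+\int_0^Z\|q\|_2^2\,dz\le C\big(1+Z+\|\varphi_x(Z)\|\big).$$

By Eq. (6), $\|\varphi_x(Z)\|\le\|\varphi_x(0)\|+\sqrt P\,\|A_{[0,Z]}\|$. The Proposition shows that the last term is $o(\ell)$, so it can be absorbed on the left. Hence

$$\ell+\int_0^Z\|q\|_2^2\,dz\le C(1+Z). \tag{20}$$

This bounds $\|\varphi_x\|$ on finite intervals and proves global existence for $D=1$. Using the Proposition once more, we find for $Z\ge16$

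$$\Big|\frac1Z\int_0^ZF\,dz\Big|=\frac{|\langle\varphi_0,A_{[0,Z]}\varphi_0\rangle|}{Z}\le\frac C{\ln\ln Z}. \tag{21}$$

Thus the self-frequency shift is sublinear in the distance for every response of the class (2).

### B. Decay in every dimension

Let $R$ be passive and not even. Then $G$ is real analytic and not identically zero, so $G>0$ almost everywhere.

Fix a ball $\mathcal B$ centered at $\mathbf k=0$. Choose a nonnegative Schwartz function $\chi$, with $\chi\ge1$ on the unit ball and with $\hat\chi$ supported in $\mathcal B$. Then

$$m\le\|\chi*\rho\|_\infty\le C\int_{\mathcal B}|\hat\rho|\,d^D\mathbf k .$$

Use $|\hat\rho|\le P$ where $G<s$, and Eq. (4) where $G\ge s$. For every $s>0$ this gives

$$m\le C\,\big|\{\mathbf k\in\mathcal B:G<s\}\big|+C(F/s)^{1/2}.$$

Average over $[0,Z]$ and use Jensen's inequality and Eq. (21). Letting $Z\to\infty$ and then $s\to0$ proves the limit in part (b).

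For the rate, note that passivity and continuity force $\mathrm{Im}\,\hat R=0$ on $k_x=0$. Hence $G=k_x^2G_1$, with $G_1$ analytic and $G_1(0)=\int xR$. If this number is nonzero, it is positive, and $G\ge c'k_x^2$ on a small ball $\mathcal B$ for some $c'>0$. Splitting the integral at $|k_x|=s$ gives $m\le Cs+C(F/s)^{1/2}$. The choice $s=(\ln\ln Z)^{-1/3}$ gives the stated rate.

For $D=1$ and $0<s\le1$ we have $\|\rho\|_\infty\le m/s+s^{1/2}\|\rho_x\|_2$. By Eq. (20), the upper limit of the average of $\|\rho\|_\infty$ is at most $Cs^{1/2}$. Since $s$ is arbitrary, it is zero. This completes part (b).

### C. Scattering for $D\ge3$

We first remove the averaging, by separating the recent past from the distant past as in Ref. [15].

Put $b=m^{1/2}$. Since $\|W\|_\infty\le Cb^2$ and $\|W\|_1\le C$, we have

$$\|W\varphi\|\le Cb^{6/5},\qquad \|W\varphi\|_{10/9}\le\|W\|_{5/2}\|\varphi\|\le Cb^{6/5}.$$

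The dispersive estimate [12] reads $\|e^{iz\Delta_\perp}f\|_{10}\le C|z|^{-2D/5}\|f\|_{10/9}$, and $2D/5\ge6/5$. In Duhamel's formula we use it for $z-s\ge1$, and unitarity for $z-s<1$. This gives

$$b(z)\le b_0(z)+\int_0^z\mathcal K(z-s)\,b(s)^{6/5}ds,\qquad \mathcal K(s)=C(1+s)^{-6/5}. \tag{22}$$

Here $b_0$ is the corresponding local norm of $e^{iz\Delta_\perp}\varphi_0$. It tends to zero, by the dispersive estimate and density.

Take any $\zeta>0$ with $\zeta^{1/5}\int_0^\infty\mathcal K\le\frac14$. Choose $T$ with $P^{3/5}\int_T^\infty\mathcal K\le\zeta/4$. By part (b), there is a large $z_0$ such that

$$\mathcal K(0)\int_{z_0-T}^{z_0}b^{6/5}ds\le\zeta/8,\qquad \sup_{z\ge z_0}b_0\le\zeta/8 .$$

Equation (22) then gives $b(z_0)\le\zeta/2$. It also gives $b(z)\le3\zeta/4$ as long as $b\le\zeta$ on $[z_0,z]$. By continuity, $b\le\zeta$ for all $z\ge z_0$. Since $\zeta$ is arbitrarily small, $m(z)\to0$, and hence $\|W(z)\|_\infty\to0$.

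We now use the Strichartz estimates [12] for the admissible pairs $(\gamma,\gamma)$ and $(4,\gamma_1)$, where $\gamma=2(D+2)/D$ and $\gamma_1=2D/(D-1)$. Let $X$ be the $L^\gamma$ norm of $\varphi$ on $[z_0,z]\times\mathbb R^D$. It is finite and continuous in $z$, and it vanishes at $z=z_0$. In space-time norms on this slab,

$$\|W\|_{(D+2)/2}\le\|W\|_\infty^{1-2/D}\,\|W\|_{(D+2)/D}^{2/D}\le C\|W\|_\infty^{1-2/D}X^{4/D}.$$

Hölder's and Strichartz's inequalities give

$$X\le C\sqrt P+C\|W\|_\infty^{1-2/D}X^{1+4/D}.$$

For large $z_0$, a continuity argument bounds $X$ uniformly in $z$. Thus $W\varphi$ lies in the dual space $L^{\gamma'}$ on $[z_0,\infty)\times\mathbb R^D$. Consequently $e^{-iz\Delta_\perp}\varphi$ converges in $L^2$, and $\varphi\in Y:=L^4_zL^{\gamma_1}_{\mathbf r}$ on $[z_0,\infty)$.

Since $R\in L^{D/2}$, Young's and Hölder's inequalities give

$$\|\nabla(W\varphi)\|_{Y'}\le C\|\varphi\|_Y^2\,\|\nabla\varphi\|_Y .$$

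Increase $z_0$ so that $\|\varphi\|_Y$ is small. Strichartz's inequality then bounds $\|\nabla\varphi\|_Y$ uniformly on the intervals $[z_0,z]$. Hence $\nabla(W\varphi)\in Y'$, and $e^{-iz\Delta_\perp}\varphi$ converges in $H^1$.

The function $\bar\varphi(\mathbf r,-z)$ also solves Eq. (1), which gives the limit $z\to-\infty$. This proves part (c). ∎

## VI. DIFFERENCES FROM EARLIER APPROACHES

The approach of Ref. [3] reduces the envelope to a few parameters and reads stability from a generalized potential. The present theorem concerns all finite-energy solutions of the full equation. Besides accelerating solitons, it excludes breathers and bound states of several pulses, along any trajectory. It also shows that the criterion $\sigma^2>(D-2)/4$ depends on exact evenness. For the skewed Gaussian with any $\varepsilon>0$, no soliton remains, and for $D=3$ every light bullet becomes free radiation.

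References [5,6] describe the radiation of a particular family of pulses, approximately and numerically. Part (b) proves that no input escapes decay in the mean. Part (c) removes, for passive non-even responses of the class (2), the smallness assumption in the scattering result of Ref. [9].

Linear weights $a(N)$ in Eq. (8) give the known interaction Morawetz identity [14]. The function $\kappa=\partial_x\ln(N+\epsilon)$ is familiar from the double commutation method [16]. We have not found the inequality (9) or the Proposition in the literature. Sublinear bounds on the momentum are known for potentials that decay about a fixed point [17], but the self-induced potential moves with the envelope and has no such decay.

The theorem has limits. For $D=1,2$ we prove decay only in the mean. We do not claim that the double logarithmic rate is optimal. The statements are asymptotic, so they are compatible with the long-lived pulses of Refs. [5,10].

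## VII. CONCLUSION

For a passive response, the NNLSE supports permanently self-trapped light if and only if the response is even. Without evenness, the self-force of a concentrated envelope would make its momentum grow linearly, and the Proposition forbids this. Every finite-energy input therefore decays in the mean, and for $D\ge3$ it scatters, whatever its power.

## APPENDIX. Proof of Lemma 2

Let $J$ be an interval of length at most one, with left endpoint $z_J$. For a solution of $iv_z+\Delta_\perp v=f$ on $J$, and for any function $\phi$, define

$$[v]=\|v(z_J)\|+\int_J\|f\|\,dz,\qquad \|\phi\|_J^2=\int_J\int\Big(\int|\phi|\,d\mathbf y\Big)^2dx\,dz .$$

Write $T_r=e^{irp}$ for translation by $r$ in $x$. We first show that

$$\|\bar wv\|_J\le C[v][w],\qquad \|T_r(\bar wv)-\bar wv\|_J\le C|r|^{1/2}[v][w]. \tag{A1}$$

By Duhamel's formula and Minkowski's inequality, it suffices to treat free waves. For $D=1$, the map $(k,k')\mapsto(k-k',k^2-k'^2)$ is one-to-one off the diagonal, with Jacobian $2|k-k'|$. Plancherel's theorem therefore gives the Ozawa–Tsutsumi identity [18]

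$$\big\||\partial_x|^{1/2}(\bar wv)\big\|_{L^2(dz\,dx)}=C\|v\|\|w\| .$$

In general, put $\Theta=v(x,\mathbf y,z)\,\bar w(x,\mathbf y',z)$. The free evolution in $\mathbf y$ and $\mathbf y'$ is unitary. Expanding in an orthonormal basis therefore gives the same identity for $\Theta$ in $L^2(dz\,dx\,d\mathbf y\,d\mathbf y')$.

The low frequencies in $x$ are controlled by $\int\|\Theta\|_{L^2(d\mathbf y\,d\mathbf y')}dx\le\|v\|\|w\|$. Thus, in $L^2$ with $z\in J$,

$$\|\Theta\|_2\le C\|v\|\|w\|,\qquad \|T_r\Theta-\Theta\|_2\le C|r|^{1/2}\|v\|\|w\| .$$

For fixed $(x,z)$, both $\Theta$ and $T_r\Theta-\Theta$ are kernels of rank at most two. The $L^1$ norm of the diagonal of such a kernel is at most its trace norm, hence at most $\sqrt2$ times its Hilbert–Schmidt norm. This proves Eq. (A1).

Now divide $I$ into at most $2\tau$ intervals $J$ with $\ell(J)\le1$. Let $v,w$ be solutions of Eq. (5) of unit norm. On each $J$ we have $\int_J\|W\|_\infty dz\le1$, so $[v],[w]\le2$. Hence

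$$\Big|\int_J\langle w,W_xv\rangle\,dz\Big|\le\Big(\int_J\|W_x\|_*^2\,dz\Big)^{1/2}\|\bar wv\|_J\le C .$$

Summing over $J$ proves the first bound in Eq. (11). The same bound holds for every subinterval of $I$.

For the second bound, let $W^r$ be the potential $W$ translated by $r$. Its propagator is $T_rU(z,z_0)T_{-r}$, and its momentum gain operator is $T_rA_IT_{-r}$. Let $v^r,w^r$ be the solutions for $W^r$ with the same initial values as $v,w$.

Equations (6) and (15) and the first bound give $\|v^r(z)-v(z)\|\le C|r|\tau$ throughout $I$. Moreover,

$$(i\partial_z+\Delta_\perp)(v^r-v)=-W^r(v^r-v)-(W^r-W)v,\qquad \|W^r-W\|_\infty\le|r|^{1/2}\|W_x\|_* .$$

It follows that $[v^r-v]\le C(|r|\tau+|r|^{1/2})$ on each $J$, and likewise for $w^r-w$.

Finally,

$$\langle w^r,W^r_xv^r\rangle-\langle w,W_xv\rangle=\int W_x^r\Big[\overline{(w^r-w)}\,v^r+\bar w\,(v^r-v)\Big]d^D\mathbf r+\int W_x\big[T_{-r}(\bar wv)-\bar wv\big]d^D\mathbf r .$$

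By Eq. (A1), the integral of this expression over $J$ is at most $C(|r|\tau+|r|^{1/2})$ in absolute value. Summing over $J$ gives

$$\|T_rA_IT_{-r}-A_I\|\le C\tau\big(|r|\tau+|r|^{1/2}\big),$$

which is the second bound in Eq. (11). ∎
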